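# Affine pavings for the closures of all stable pieces in a group compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that the closure of a $G$-stable piece of the wonderful compactification has a cellular decomposition if it contains only finitely many $G$-orbits. We remove this hypothesis, in every characteristic, and compute the Betti numbers. The result holds for all the Lu–Yakimov pieces, and the pavings lift to every smooth projective toroidal embedding. In contrast, the boundary of the unipotent variety, a closed union of $G$-stable pieces, has no cellular decomposition for any complex simple group of rank at least two.

## 1. Introduction

### 1.1. Notation

Let $G$ be a connected adjoint semisimple group over an algebraically closed field. Fix a Borel subgroup $B=TU$ and the opposite unipotent group $U^-$. Let $\Phi$ be the root system, $I$ the set of simple roots, $W$ the Weyl group and $N=|\Phi^+|$. We identify simple roots with simple reflections when convenient.

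For $K\subset I$, the symbols $\Phi_K,W_K,P_K,P_K^-,L_K$ have their usual meaning, and $G_K$ is the adjoint group of $L_K$. The longest element of $W_K$ is $w_K$. The sets of minimal representatives of $W/W_K$ and $W_K\backslash W$ are $W^K$ and ${}^KW$. Put
$$W_K(q)=\sum_{v\in W_K}q^{l(v)},\qquad U_y=U\cap\dot yU^-\dot y^{-1},\qquad J(x)=\{\alpha\in J:x\alpha>0\}.$$

The wonderful compactification $\bar G$ has $G\times G$-orbits $Z_K=(G\times G)h_K$ for $K\subset I$. The stabilizer of $h_K$ is the fibre product of $P_K^-$ and $P_K$ over $G_K$. The closure $X_K$ of $Z_K$ is smooth and projective. The $B\times B$-orbits are
$$[K,x,y]=(B\dot x,B\dot y)h_K\qquad(x\in W^K,\ y\in W).$$
Lusztig's $G$-stable pieces [L] are the sets $Z_K^w=G_{\rm diag}[K,w,1]$, $w\in W^K$; see [H1, 1.12].

An *affine paving*, or *cellular decomposition*, of a variety is a finite ordered partition into subvarieties isomorphic to affine spaces, such that every initial union is closed.

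### 1.2. Previous results

He [H1, Theorem 4.5] proved that $\overline{Z_J^w}$ is the union of the pieces $Z_K^x$ with $K\subset J$ and $x\ge_Jw$. Here $x\ge_Jw$ means that $x\ge t^{-1}wt$ for some $t\in W_J$. He also proved that $\overline{Z_J^w}$ has an affine paving **if it contains only finitely many $G$-orbits** [H1, Theorem 5.10]. This hypothesis fails, for example, whenever $w$ fixes a root in $J$.

Lu and Yakimov [LY] generalized the closure theorem. Let $A,A'\subset I$, and let $\theta:G_A\to G_{A'}$ be an isomorphism preserving the images of $B$ and of $T$. We also write $\theta$ for the induced maps on roots, Weyl groups and maximal unipotent subgroups. Put
$$R=\{(g,g')\in P_A\times P_{A'}:\theta(\bar g)=\bar g'\},\qquad \Omega=W\times{}^{A'}W.$$
The *$R$-stable pieces* are $Z(K,x,y)=R\,[K,x,y]$, where $(x,y)\in\Omega$ and $x\in W^K$.

For $A=I$ and $\theta=\mathrm{id}$ these are Lusztig's pieces. For $A=I$ and general $\theta$ they are the twisted pieces of [H1], up to relabelling. For $A=\varnothing$ they are the $B\times B$-orbits, whose closures were determined by Springer [S].

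**Theorem LY** ([LY, §2.3]). *The $R$-stable pieces partition $\bar G$. The closure of $Z(J,x_0,y_0)$ is the union of the pieces $Z(K,x,y)$ with $K\subset J$ and $(x,y)$ in*
$$\Sigma=\{(x,y)\in\Omega:\ x_0t\le ax\ \text{ and }\ \theta(a)y\le y_0t\ \text{ for some }a\in W_A,\ t\in W_J\}.$$

He and Thomsen [HT] studied these closures, and their analogues in other group embeddings, by Frobenius splitting. They showed that $\overline{Z_J^w}$ need not be normal.

The Białynicki-Birula cells of [DP, S] pave $X_J$ and, by the closure rule, the $B\times B$-orbit closures. Beyond this, He's conditional theorem is, to my knowledge, the best previous paving result.

### 1.3. New results

**Theorem A.** *The closure $Y$ of every $R$-stable piece $Z(J,x_0,y_0)$ has an affine paving, which is an initial part of an affine paving of $X_J$. Its cells satisfy*
$$\sum_{\text{cells }C\subset Y}q^{\dim C}=W_A(q)\sum_{(x,y)\in\Sigma}q^{\,N-l(x)+l(y)+|J(x)|}.\tag{1}$$
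*In particular, the closure of every $G$-stable piece, twisted or not, has an affine paving. For $\overline{Z_J^w}$ the polynomial (1) is*
$$W_I(q)\sum_{x\ge_Jw}q^{\,N-l(x)+|J(x)|}.$$

Over $\mathbb C$ it follows that $H^*(Y,\mathbb Z)$ is free and concentrated in even degrees, that (1) equals $\sum_i b_{2i}(Y)q^i$, and that $H^*(X_J,\mathbb Z)\to H^*(Y,\mathbb Z)$ is surjective.

Now let $H$ be a connected reductive group with adjoint group $G$. An equivariant embedding $\tilde X$ of $H$ is *toroidal* if $H\to G$ extends to a morphism $f:\tilde X\to\bar G$.

**Theorem B.** *Let $\tilde X$ be a smooth projective toroidal embedding of $H$, and let $O$ be an $H\times H$-orbit with $f(O)=Z_J$. Then the closure of $O\cap f^{-1}(Z(J,x_0,y_0))$ has an affine paving.*

Finally, let $G$ be simple, with unipotent variety $\mathcal U$. By [H2, Theorem 4.3], the boundary $\mathcal N=\overline{\mathcal U}\setminus\mathcal U$ in $\bar G$ is
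$$\mathcal N=\bigsqcup_{K\subset I}\ \bigsqcup_{w\in W^K,\ \operatorname{supp}(w)=I}Z_K^w.\tag{2}$$
By Theorem A, each irreducible component of $\mathcal N$ has an affine paving.

**Theorem C.** *Let $G$ be a complex simple adjoint group of rank at least $2$. Then $H^{\rm odd}(\mathcal N,\mathbb F_p)\ne0$ for some prime $p$. In particular, $\mathcal N$ has no affine paving.*

### 1.4. Method

For $A=I$, He grouped the pieces into larger strata [H1, 5.3–5.5]. He noted in [H1, 5.7] that one must show that a certain relation between the strata is a partial order, and he did so under the finiteness hypothesis. We extend his grouping to all $R$. The main new step is Lemma 3, which shows that the relation never has nontrivial cycles.

To identify the strata as varieties in all characteristics, we construct a contracting cocharacter of $R$ (Lemma 5). We use it as in the theory of instability strata [K].

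## 2. Cells and attracting sets

Until the end of §6, fix $J$ and write $X=X_J$.

We use the Białynicki-Birula theorem [BB] in the following form. Let $\mathbb G_m$ act on a smooth projective variety. The attracting set of a connected component of the fixed locus is smooth, irreducible and locally closed. Its tangent space at a fixed point is the sum of the nonnegative weight spaces. If the fixed locus is finite, the attracting sets form an affine paving.

We also use the local structure of $\bar G$ [BK, §6.1]. The $T\times T$-fixed points of $X$ are $p_{x,y}=(\dot x,\dot y)h_\varnothing$ for $x,y\in W$. Each is the origin of an open chart
$$\mathcal V(x,y)=(\dot xU,\dot yU^-)\cdot\mathbb A^J\cong U\times U^-\times\mathbb A^J,$$
where $\mathbb A^J=\bigsqcup_{K\subset J}(T,1)h_K$. The torus acts linearly on this chart, with weights
$$(x\beta,0),\quad(0,-y\beta)\quad(\beta\in\Phi^+),\qquad(x\alpha,-y\alpha)\quad(\alpha\in J).\tag{3}$$

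Choose a cocharacter $\lambda=(\lambda_1,\lambda_2)$ of $T\times T$ with
$$\langle\lambda_1,\beta\rangle>\langle\lambda_2,\gamma\rangle>0\qquad\text{for all }\beta,\gamma\in\Phi^+.\tag{4}$$
By (3), the attracting set of $p_{x,y}$ is
$$C(x,y)=\big((U\cap\dot xU\dot x^{-1})\dot x,\ U_y\dot y\big)\cdot\mathbb A^{J(x)}.\tag{5}$$
These cells pave $X$. They are $B\times B$-stable because $\lambda$ is regular dominant. Hence
$$C(x,y)=\bigsqcup_{K\subset J(x)}[K,x,y],\qquad \dim C(x,y)=N-l(x)+l(y)+|J(x)|.\tag{6}$$
Theorem LY now says that
$$X=\bigsqcup_{(x,y)\in\Omega}R\,C(x,y),\qquad Y=\bigsqcup_{(x,y)\in\Sigma}R\,C(x,y).\tag{7}$$

For $K\subset J$, let $F_K\cong\overline{G_K}$ be the fibre of $X_K\to G/P_K^-\times G/P_K$ over the base point. Suppose that $u,y\in W$ satisfy $uK\subset I$ and $yK\subset I$. Call a cocharacter $\eta=(\eta_1,\eta_2)$ *adapted to* $(K,u,y)$ if:

* $\eta_1$ and $\eta_2$ are dominant, and the sets of simple roots on which they vanish are $uK$ and $yK$, respectively;
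* for $\alpha\in J\setminus K$, the integer $\langle\eta_1,u\alpha\rangle-\langle\eta_2,y\alpha\rangle$ is nonzero and has the sign of the root $u\alpha$.

Adapted cocharacters exist: satisfy the first condition, then multiply $\eta_1$ by a large integer.

**Lemma 1.** *If $\eta$ is adapted to $(K,u,y)$, then $F=(\dot u,\dot y)F_K$ is a connected component of $X^\eta$. Its attracting set is*
$$E(K,u,y)=\bigsqcup_{v,v'\in W_K}C(uv,yv').$$
*In particular, this set is smooth, irreducible, locally closed and stable under $P_{uK}\times P_{yK}$.*

*Proof.* The $T\times T$-fixed points of $F$ are the $p_{uv,yv'}$ with $v,v'\in W_K$. Since $F$ is closed and torus-stable, it is covered by the corresponding cells.

Consider a chart $\mathcal V=\mathcal V(uv,yv')$. For $\alpha\in J\setminus K$, we have $v\alpha\equiv v'\alpha\equiv\alpha$ modulo $\mathbb ZK$, and $uv\alpha$ has the same sign as $u\alpha$. By (3), the coordinates of $\eta$-weight zero are therefore those indexed by $\beta\in\Phi_K^+$ and by $\alpha\in K$. On every other coordinate, the weights of $\eta$ and $\lambda$ have the same sign.

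Thus $\mathcal V^\eta=F\cap\mathcal V$, so $F$ is a component of $X^\eta$. Moreover, every point of $C(uv,yv')$ has its $\eta$-limit in $F$.

Conversely, suppose that $z$ has $\eta$-limit $z_0\in F\cap C(uv,yv')$. Then $z\in\mathcal V$, since $\mathcal V$ is open and torus-stable. The coordinates of $z$ of negative $\eta$-weight vanish, and those of weight zero agree with the coordinates of $z_0$. Hence $z\in C(uv,yv')$.

The stability assertion holds because $P_{uK}\times P_{yK}$ is the parabolic subgroup defined by $\eta$. ∎

## 3. Blocks

Let $(x,y)\in\Omega$. Call $K\subset J$ *admissible for* $(x,y)$ if there is $M\subset A$ such that
$$x\Phi_K=\Phi_M,\qquad y\Phi_K=\Phi_{\theta M}.\tag{8}$$
Since $\Phi_K$ is the set of roots in the span of $K$, a union of admissible sets is admissible. Let $K$ be the largest one.

For $v\in W_K$, the set $K$ is admissible for $(xv,y)$. By symmetry it is again the largest admissible set. So the sets
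$$c=\{(xv,y):v\in W_K\}$$
partition $\Omega$. We call them *blocks*.

The *data* of the block $c$ are $(u,y,K,M)$, where $u$ is the minimal element of $xW_K$. Since $u\in W^K$ and $y\in{}^{A'}W$, (8) gives
$$uK=M,\qquad yK=\theta M.$$
In particular $y\in W^K$, $uW_K=W_Mu$ and $yW_K=W_{\theta M}y$.

We will repeatedly use that the projections from $W$ to its parabolic coset spaces preserve the Bruhat order. For $A=I$, the next lemma is [H1, Lemma 5.2].

**Lemma 2.** *The set $\Sigma$ is a union of blocks.*

*Proof.* Let $(x,y)\in\Sigma$, with witnesses $a,t$. Let $(u,y,K,M)$ be the data of its block, and let $x'\in xW_K$.

Since $W_Mx'=xW_K$, we can choose $a'\in aW_M$ such that $a'x'$ is the maximal element of $axW_K$. Choose $t'\in tW_K$ such that $y_0t'$ is the maximal element of $y_0tW_K$. In $W/W_K$ we have
$$x_0t'W_K=x_0tW_K\le axW_K,\qquad \theta(a')yW_K=\theta(a)yW_K\le y_0tW_K.$$
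By maximality, $x_0t'\le a'x'$ and $\theta(a')y\le y_0t'$. Thus $(x',y)\in\Sigma$. ∎

## 4. Ordering the strata

The group $R$ is smooth and connected, with Borel subgroup $B_R=R\cap(B\times B)$. Its Bruhat decomposition is
$$R=\bigsqcup_{a\in W_A}B_R\,n_aB_R,$$
where $n_a\in R$ normalizes $T\times T$ and represents $(a,\theta a)$.

For a block $c$ with data $(u,y,K,M)$, put
$$E_c=E(K,u,y),\qquad Q_c=R\cap(P_M\times P_{\theta M}),\qquad S_c=R\,E_c.$$
The group $Q_c$ preserves $E_c$, and the second projection gives $R/Q_c\cong P_{A'}/P_{\theta M}$. This variety is projective, so $\overline{S_c}=R\,\overline{E_c}$.

We have $J(uv)\subset J(u)$ for $v\in W_K$. By (6), the unique cell of largest dimension in $E_c$ is therefore $C(u,yw_K)$. Since $E_c$ is irreducible,
$$\overline{E_c}=\overline{[J(u),u,yw_K]}.\tag{9}$$

For blocks $c,d$ and $a\in W_A$, write $c\xrightarrow{a}d$ if $n_aE_d$ meets $\overline{E_c}$. Both $E_d$ and $\overline{E_c}$ are $B_R$-stable, so
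$$r\in B_Rn_aB_R\ \text{ and }\ rE_d\cap\overline{E_c}\ne\varnothing\quad\Longrightarrow\quad c\xrightarrow{a}d.\tag{10}$$

**Lemma 3.** *Suppose that $n\ge1$ and*
$$c_1\xrightarrow{a_1}c_2\xrightarrow{a_2}\cdots\xrightarrow{a_{n-1}}c_n\xrightarrow{a_n}c_1.$$
*Then all the $c_i$ are equal. If $(u,y,K,M)$ are their common data, then every $a_i$ lies in $W_M$.*

*Proof.* Read indices modulo $n$, and let $(u_i,y_i,K_i,M_i)$ be the data of $c_i$.

The closed $T\times T$-stable set $n_{a_i}^{-1}\overline{E_{c_i}}$ meets $E_{c_{i+1}}$. Taking a $\lambda$-limit, we see that it contains $p_{u_{i+1}v_i,\,y_{i+1}v_i'}$ for some $v_i,v_i'\in W_{K_{i+1}}$. Apply (9) and the case $A=\varnothing$ of Theorem LY. We obtain $t_i\in W_{J(u_i)}$ with
$$u_it_i\le a_iu_{i+1}v_i,\qquad \theta(a_i)y_{i+1}v_i'\le y_iw_{K_i}t_i.\tag{11}$$
Put
$$J_0=\bigcup_i\big(K_i\cup\operatorname{supp}t_i\big)\subset J,\qquad A_0=\bigcup_i\big(M_i\cup\operatorname{supp}a_i\big)\subset A.$$

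Since $u_{i+1}v_i\in W_{M_{i+1}}u_{i+1}$, the first inequality in (11) gives
$$W_{A_0}u_i\le W_{A_0}u_it_i\le W_{A_0}u_{i+1}.$$
Going around the cycle shows that all these cosets equal a single coset $\xi$.

If $s\in\operatorname{supp}t_i$, then $u_i\le u_is\le u_it_i$, because $u_i\in W^{J(u_i)}$. Hence $\xi s=\xi$. If $s\in K_i$, then $u_is\in W_{M_i}u_i$, and again $\xi s=\xi$. Thus $W_{J_0}$ stabilizes $\xi$, which implies
$$u_i\Phi_{J_0}\subset\Phi_{A_0}\quad\text{for every }i.\tag{12}$$

The second inequality in (11) gives
$$y_{i+1}W_{J_0}\le\theta(a_i)y_{i+1}W_{J_0}\le y_iW_{J_0}.$$
So all these cosets equal a single coset $\zeta$.

If $s\in\operatorname{supp}a_i$, then $y_{i+1}\le\theta(s)y_{i+1}\le\theta(a_i)y_{i+1}$, because $y_{i+1}\in{}^{A'}W$. Hence $\theta(s)\zeta=\zeta$. If $s\in M_i$, the same conclusion follows from $\theta(s)y_i\in y_iW_{K_i}$. Thus $W_{\theta A_0}$ stabilizes $\zeta$, which implies
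$$\Phi_{\theta A_0}\subset y_i\Phi_{J_0}\quad\text{for every }i.\tag{13}$$

Since $|\Phi_{A_0}|=|\Phi_{\theta A_0}|$, both (12) and (13) are equalities. So $J_0$ is admissible for every $(u_i,y_i)$. By maximality, $K_i=J_0$ and $M_i=A_0$.

Now $u_i$ is the minimal element of $\xi=u_iW_{J_0}$, and $y_i$ is the minimal element of $\zeta$. Neither depends on $i$. Finally, $a_i\in W_{A_0}=W_M$. ∎

**Proposition 4.**

1. *The $S_c$ partition $X$, and they can be ordered so that every initial union is closed.*
2. *$S_c=\bigsqcup_{(x,y)\in c}R\,C(x,y)$.*
3. *The action map $\phi_c:R\times^{Q_c}E_c\to S_c$ is proper and bijective.*

*Proof.* For $(x,y)\in c$ we have $C(x,y)\subset E_c$. By (7), the $S_c$ therefore cover $X$.

If $\overline{S_c}$ meets $S_d$, then (10) gives an arrow $c\to d$. In particular, if $S_c$ meets $S_d$, there are arrows in both directions, and Lemma 3 gives $c=d$. Lemma 3 also allows us to order the blocks so that every arrow between distinct blocks points to an earlier block. This proves part 1. Part 2 follows by comparing this partition with (7).

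Suppose that $r\in R$, $z\in E_c$ and $rz\in\overline{E_c}$. Then (10) and the case $n=1$ of Lemma 3 give $r\in Q_c$. So $\phi_c$ is bijective and $\overline{E_c}\cap S_c=E_c$. Hence $\phi_c$ is the restriction of the proper map $R\times^{Q_c}\overline{E_c}\to\overline{S_c}$ over the open subset $S_c$. ∎

## 5. Proof of Theorem A

Fix a block $c$ with data $(u,y,K,M)$.

**Lemma 5.** *There is a cocharacter $(\mu,\nu)$ adapted to $(K,u,1)$ such that $(\mu,y\nu)$ is a cocharacter of $Q_c$.*

*Proof.* Define a directed graph on $I\setminus K$ by drawing an edge $\alpha\to\alpha'$ when
$$\alpha\in J(u),\qquad u\alpha\in\Phi_A,\qquad y^{-1}\theta(u\alpha)\in\alpha'+\mathbb ZK.$$
We first show that this graph has no directed cycle, including loops.

Suppose that $K_1$ is the vertex set of a cycle. Put $K^+=K\cup K_1\subset J$. Let $M^+\subset A$ be the union of $M$ and the supports of the roots $u\alpha$ for $\alpha\in K_1$. Then $u\Phi_{K^+}\subset\Phi_{M^+}$.

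For $\alpha\in K_1$, write $u\alpha=\sum_{\gamma\in A}m_\gamma\gamma$ with $m_\gamma\ge0$. The root $\sum m_\gamma\,y^{-1}\theta(\gamma)$ lies in $\Phi_{K^+}$, and every $y^{-1}\theta(\gamma)$ is a positive root. So $y^{-1}\theta(\gamma)\in\Phi_{K^+}$ whenever $m_\gamma>0$. Hence $\Phi_{\theta M^+}\subset y\Phi_{K^+}$.

Counting roots shows that both inclusions are equalities. Thus $K^+$ is admissible for $(u,y)$, contradicting the maximality of $K$.

Since $G$ is adjoint, a cocharacter may be given arbitrary integer values on $I$. Put $n=|I|$. Choose $\nu$ to vanish on $K$ and to have values in $[n,2n)$ on $I\setminus K$, strictly increasing along the edges of the graph. Define
$$\langle\mu,\gamma\rangle=\begin{cases}\langle\nu,y^{-1}\theta(\gamma)\rangle&\text{if }\gamma\in A,\\ 2n&\text{if }\gamma\in I\setminus A.\end{cases}$$
The first line says that $(\mu,y\nu)$ takes values in $R$, and hence in $Q_c$. The cocharacter $\mu$ is dominant, and the set of simple roots on which it vanishes is $M$.

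It remains to check the sign condition for $\alpha\in J\setminus K$. If $u\alpha<0$, then $\langle\mu,u\alpha\rangle-\langle\nu,\alpha\rangle<0$. If $u\alpha>0$, there are three cases.

* If $u\alpha\notin\Phi_A$, then $\langle\mu,u\alpha\rangle\ge2n>\langle\nu,\alpha\rangle$.
* If $u\alpha\in\Phi_A$ and the coefficients of $y^{-1}\theta(u\alpha)$ outside $K$ sum to at least $2$, the same inequality holds.
* Otherwise those coefficients sum to $1$, because $y^{-1}\theta(u\alpha)\in\Phi^+\setminus\Phi_K$. There is then an edge $\alpha\to\alpha'$, and $\langle\mu,u\alpha\rangle=\langle\nu,\alpha'\rangle>\langle\nu,\alpha\rangle$. ∎

**Proposition 6.** *The map $\phi_c:R\times^{Q_c}E_c\to S_c$ is an isomorphism of varieties.*

*Proof.* A proper injective morphism with everywhere injective differential is a closed immersion. By Proposition 4 and $R$-equivariance, it suffices to show that
$$D=\{z\in E_c:\ d\phi_c\text{ is not injective at }[1,z]\}$$
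is empty. This set is closed in $E_c$ and $Q_c$-stable. Suppose it is nonempty.

*Reduction to the fixed component.* Since $y\in W^K$, we have $U_{yv'}=U_y\cdot\dot yU_{v'}\dot y^{-1}$ for $v'\in W_K$. So (5) gives
$$E_c=(1,U_y\dot y)\,E(K,u,1).$$
Since $y\in{}^{A'}W$, the group $U_y$ lies in the unipotent radical of $P_{A'}$. Hence $1\times U_y\subset Q_c$, and $D$ meets $(1,\dot y)E(K,u,1)$.

By Lemmas 1 and 5, the cocharacter $(\mu,y\nu)$ of $Q_c$ contracts this last set to $F=(\dot u,\dot y)F_K\subset E_c$. So there is a point $z\in D\cap F$.

*The differential at $z$.* Write $\mathfrak p_K=\operatorname{Lie}P_K$. Since $z\in D$, there is
$$\xi=(\xi_1,\xi_2)\in\operatorname{Lie}R\setminus\operatorname{Lie}Q_c\qquad\text{with}\qquad \xi z\in T_zE_c.$$
Thus $\xi_2\in\mathfrak p_{A'}\setminus\mathfrak p_{\theta M}$.

Choose $\eta$ adapted to $(K,u,y)$. The vector $\xi z$ is tangent to the $G\times G$-stable subvariety $X_K$. By Lemma 1, it has only nonnegative $\eta$-weights. Apply the differential of the equivariant projection $X_K\to G/P_K$, which sends $z$ to $\dot yP_K$. We obtain
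$$\xi_2\in\mathfrak p_{A'}\cap\big(\mathfrak p_{\theta M}+\operatorname{Ad}(\dot y)\mathfrak p_K\big).$$

A negative root $\beta\in\Phi_{A'}$ has $y^{-1}\beta<0$. It therefore occurs in $\operatorname{Ad}(\dot y)\mathfrak p_K$ only if $\beta\in y\Phi_K=\Phi_{\theta M}$. So the displayed intersection equals $\mathfrak p_{\theta M}$, a contradiction. ∎

*Proof of Theorem A.* For $a\in W_A\cap W^M$, put
$$R_a=\{(g,\theta g):g\in U_a\}\cong\mathbb A^{l(a)}.$$
The maps $g\mapsto gn_aQ_c$ identify these groups with the Schubert cells of $R/Q_c$. By Proposition 6, the part of $S_c$ over such a Schubert cell is isomorphic to $R_a\times E_c$. The variety $E_c$ is paved by the cells in Lemma 1. So $S_c$ has an affine paving with cells
$$R_a\,n_a\,C(uv,yv')\cong R_a\times C(uv,yv'),\qquad a\in W_A\cap W^M,\quad v,v'\in W_K.\tag{14}$$

By Proposition 4(1), these pavings combine to give an affine paving of $X$. By (7), Lemma 2 and Proposition 4(2), $Y$ is a union of strata $S_c$, and hence of cells. Since $Y$ is closed, its cells may be listed first.

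Finally, $W_M(q)=W_K(q)$. By (6) and (14), the cells of $S_c$ contribute
$$\frac{W_A(q)}{W_M(q)}\sum_{v,v'\in W_K}q^{N-l(uv)+l(y)+l(v')+|J(uv)|}
=W_A(q)\sum_{(x,y)\in c}q^{N-l(x)+l(y)+|J(x)|}.$$
Summing over the blocks in $\Sigma$ gives (1). ∎

The paving (14) of $X_J$ does not depend on $(x_0,y_0)$. It therefore also paves all unions and intersections of closures of pieces of $Z_J$.

## 6. Proof of Theorem B

The variety $\bar O$ is smooth and projective. It has finitely many $H\times H$-orbits and finitely many fixed points under a maximal torus of $H\times H$; see [BK, §6.2]. In this section, $f$ denotes the restriction $\bar O\to X_J$.

**Step 1: $f^{-1}(Y)$ has an affine paving.** Choose a generic cocharacter of the maximal torus of $H\times H$ whose image satisfies (4). Its attracting cells pave $\bar O$. Since $f$ commutes with limits, each $f^{-1}(C(x,y))$ is a union of these cells, so it is paved.

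The unipotent groups $R_a$ and the elements $n_a$ lift to $H\times H$. By equivariance, the inverse image of the cell (14) is isomorphic to $R_a\times f^{-1}(C(uv,yv'))$. These pavings combine to give one of $f^{-1}(Y)$.

**Step 2: $f^{-1}(Y)$ is the required closure.** For $(x,y)\in\Sigma$, the defining inequalities give
$$l(x_0)+l(t)\le l(a)+l(x),\qquad l(a)+l(y)\le l(y_0)+l(t).$$
Hence $l(x)-l(y)\ge l(x_0)-l(y_0)$. Since $\dim X_J=2N+|J|$, formula (1) shows that $Y$ has codimension
$$e=N-|\Phi_A^+|+l(x_0)-l(y_0)$$
in $X_J$. The same formula applies to every piece. So $Y\cap Z_K$ has codimension at least $e$ in $Z_K$ for every $K\subset J$.

Each orbit $O'\subset\bar O$ maps onto some $Z_K$ with fibres of constant dimension. If $O'\ne O$, it follows that $O'\cap f^{-1}(Y)$ has codimension greater than $e$ in $\bar O$.

On the other hand, $X_J$ is smooth, so every irreducible component of $f^{-1}(Y)$ has codimension at most $e$. Thus every component meets $O$. The map $O\to Z_J$ is flat by homogeneity, hence open. Therefore $O\cap f^{-1}(Z(J,x_0,y_0))$ is dense in $f^{-1}(Y)$. ∎

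## 7. Proof of Theorem C

Let $G$ be complex simple of rank at least $2$, acting on $\bar G$ by conjugation. Put $V=X_*(T)\otimes\mathbb R$. We will detect odd cohomology in the fixed locus of a finite $p$-group.

### Step 1. A finite subgroup of $T$

*There are a prime $p$, a finite $p$-subgroup $\Gamma\subset T$ and an element $w\in W$ such that no root is trivial on $\Gamma$, the element $w$ fixes $\Gamma$ pointwise, and $d=\operatorname{codim}V^w\ge2$.*

If $-1\in W$, take $w=-1$ and $\Gamma=T[2]$. No root lies in $2\mathbb Z\Phi$, since every root is conjugate to a simple root.

If $G=PGL_n$ with $n\ge3$, write $n=pm$ with $p$ prime. Let $\zeta$ be a primitive $p$-th root of unity. Choose roots of unity $z_1,\dots,z_m$ of $p$-power order with distinct $p$-th powers. Let $\Gamma$ be generated by the diagonal matrix with the distinct entries $z_i\zeta^j$, and let $w$ shift the index $j$ cyclically. Then $w$ multiplies this matrix by a scalar, and $d=m(p-1)\ge2$.

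The remaining types are $E_6$ and $D_r$ with $r\ge5$ odd. Take $w=w_I=-\iota$, where $\iota$ is the diagram involution. Then $d$ is the number of $\iota$-orbits in $I$, so $d\ge2$. The character group of $T^w$ is $\mathbb Z\Phi/(1+\iota)\mathbb Z\Phi$, whose torsion is killed by $2$.

Normalize the roots to have squared length $2$. Since $(\alpha,\iota\alpha)\in\{0,2\}$ for $\alpha\in I$, both $(\gamma,\gamma)$ and $(\gamma,\iota\gamma)$ are even for all $\gamma\in\mathbb Z\Phi$. Thus $|\gamma+\iota\gamma|^2\in4\mathbb Z$, and no root is trivial on $T^w$. Take $\Gamma=T^w[2^k]$ with $k$ large.

### Step 2. Reduction to a toric variety

Suppose, for a contradiction, that $H^{\rm odd}(\mathcal N,\mathbb F_p)=0$. A complex projective $T$-variety has the same Euler characteristic as its fixed locus. Together with the Smith inequality [Br, Ch. III], this gives
$$\dim H^*(\mathcal N^\Gamma,\mathbb F_p)\le\dim H^*(\mathcal N,\mathbb F_p)=\chi(\mathcal N)=\chi(\mathcal N^T)=\chi(\mathcal N^\Gamma).$$
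So $\mathcal N^\Gamma$ has no odd cohomology over $\mathbb F_p$, and hence none over $\mathbb Q$.

The fixed locus $\bar G^\Gamma$ is smooth. Its open subset $Z_G(\Gamma)$ has identity component $T$ and contains $\dot w$. Therefore $(\dot w,1)\bar T$ is a connected component of $\bar G^\Gamma$, where $\bar T$ is the closure of $T$. Put
$$D=\{z\in\bar T:(\dot w,1)z\in\mathcal N\}.$$
Then $D$ is isomorphic to an open and closed subset of $\mathcal N^\Gamma$. Consequently
$$H^{\rm odd}(D,\mathbb Q)=0.\tag{15}$$

### Step 3. Description of $D$

We first prove the following statement.

*For $z\in W$, the set $(\dot zT,1)h_K$ lies in a single $G$-stable piece. It lies in $\mathcal N$ if and only if $K\ne I$ and every $W_K$-conjugate of $z$ has support $I$.*

We use two known facts. First, $z$ is $W_K$-conjugate to an element $z'v$, where $z'\in W^K$, $v\in W_{K'}$, and $K'$ is the largest subset of $K$ with $z'K'=K'$ [H3, §2]. Second, $(\dot z'L_{K'},1)h_K\subset Z_K^{z'}$ [H1, 1.4 and 1.12]. Since $(L_K)_{\rm diag}$ fixes $h_K$, these facts give $(\dot zT,1)h_K\subset Z_K^{z'}$.

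Suppose that this piece lies in $\mathcal N$. Then $K\ne I$. For $b\in W_K$, the closed $G$-stable set $\mathcal N$ contains the closure of $(\dot b^{-1}\dot z\dot bT,1)h_K$. It therefore contains $p_{b^{-1}zb,1}$. By (2), $b^{-1}zb$ has support $I$.

Conversely, suppose that $K\ne I$ and that all these conjugates have support $I$. Put $S=\operatorname{supp}(z')$, so that $S\cup K'=I$. If $\alpha\in I\setminus S$, then $z'\alpha$ is a simple root in which $\alpha$ has coefficient $1$. Hence $z'\alpha=\alpha$.

The vector $-\alpha$ is dominant for $\Phi_S$, so its stabilizer in $W_S$ is generated by simple reflections. This stabilizer contains $z'$, so it is all of $W_S$. Thus $I\setminus S$ is orthogonal to $S$. Since the Dynkin diagram is connected and $K'\ne I$, we get $S=I$. The statement now follows from (2).

The variety $\bar T$ is the toric variety of the fan of Weyl chambers [BK, §6.1]. The cone $\sigma$ spanned by the $x\omega_\alpha^\vee$, $\alpha\notin K$, corresponds to the orbit $O_\sigma=(\dot xT,\dot x)h_K$. The chambers containing $\sigma$ are indexed by $xW_K$.

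Apply the statement to $z=x^{-1}wx$. An element of $W$ has support $I$ exactly when it fixes no fundamental coweight. We obtain $D=\bigcup_{\sigma\in\mathcal P}O_\sigma$, where
$$\mathcal P=\{\sigma\ne0:\ \text{no chamber containing }\sigma\text{ has an extremal ray fixed by }w\}.$$

### Step 4. The order complex of $\mathcal P$ has the homology of $S^{d-1}$

Let $\Delta$ be the Coxeter complex, which triangulates the unit sphere in $V$. We identify its simplices with the nonzero cones. The subspace $V^w$ cuts out the full subcomplex on the $w$-fixed vertices. Let $\Delta'$ be the full subcomplex on the other vertices. It is a deformation retract of $|\Delta|\setminus V^w$, so it is homotopy equivalent to $S^{d-1}$.

The poset $\mathcal P$ is an upper set in the face poset of $\Delta'$. Let $\sigma\in\Delta'\setminus\mathcal P$. We claim that its link in $\Delta'$ is acyclic.

With $x,K$ as above, the union of the chambers containing $\sigma$ is
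$$\operatorname{St}(\sigma)=\{v\in V:\langle v,x\beta\rangle\ge0\text{ for all }\beta\in\Phi^+\setminus\Phi_K\}.$$
Since $\Phi$ is irreducible and $K\ne I$, the roots in $\Phi^+\setminus\Phi_K$ span $V^*$. So this convex cone contains no line.

Let $\Lambda$ be the full subcomplex on the fixed vertices of the link of $\sigma$ in $\Delta$. Since $\sigma$ has no fixed vertex, $\Lambda$ is the intersection of $\operatorname{St}(\sigma)\cap V^w$ with the unit sphere. It is nonempty because $\sigma\notin\mathcal P$. Hence it is contractible.

The link of $\sigma$ in $\Delta$ is a sphere. Its link in $\Delta'$ is a deformation retract of the complement of $\Lambda$ in that sphere. Alexander duality proves the claim.

Now remove the elements of $\Delta'\setminus\mathcal P$ from the face poset of $\Delta'$, one at a time, in order of increasing dimension. When $\sigma$ is removed, all its proper faces have been removed and all larger simplices remain. Its link in the current order complex is therefore the barycentric subdivision of its link in $\Delta'$, which is acyclic. So no removal changes the homology, and
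$$H^{d-1}(|\mathcal P|,\mathbb Q)\ne0,\qquad d-1\ge1.\tag{16}$$

### Step 5. The contradiction

We use an argument familiar from toric topology; compare [MP]. Let the maximal compact subgroup $T_c\subset T$ act on $D\subset\bar T$ by translation. The quotient $\bar T/T_c$ is the polytope dual to the fan, and the nonnegative part of $\bar T$ gives a continuous section [F, §§4.1–4.2]. Hence $D/T_c\cong|\mathcal P|$, and $H^*(|\mathcal P|,\mathbb Q)\to H^*(D,\mathbb Q)$ is injective.

By (15), $H^*_{T_c}(D,\mathbb Q)$ is free over $H^*(BT_c,\mathbb Q)$. By the localization theorem, restriction to the finite set $D^{T_c}$ is injective.

A class of positive degree on $D/T_c$ pulls back to an equivariant class that vanishes at each fixed point. That equivariant class is therefore zero, and so is its image in $H^*(D,\mathbb Q)$. Thus $H^{>0}(|\mathcal P|,\mathbb Q)=0$, contradicting (16).

We conclude that $H^{\rm odd}(\mathcal N,\mathbb F_p)\ne0$. A complex projective variety with an affine paving has no odd cohomology with any coefficients, so $\mathcal N$ has no such paving. ∎
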